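# The braid group of $\mathbb Z^n$: a finite presentation, a finite classifying space, and Krammer's embedding question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krammer introduced the braid group $B(\mathbb Z^n)$, gave a presentation of it conditional on one for $B(\mathbb Z^3)$, and asked whether mapping class groups embed in it. We give an explicit finite presentation of $B(\mathbb Z^n)$, and of its positive monoid, for every $n$. We deduce that $B(\mathbb Z^n)$ has a finite classifying space of dimension $n(n+1)/2$ and is a duality group of that dimension. We also answer Krammer's question. In particular, every homomorphism to $B(\mathbb Z^n)$ from a mapping class group of genus at least two is trivial.

## 1. Introduction

Let $G=G_n=\mathrm{GL}_n(\mathbb Z)$ act on row vectors on the right, and order $\mathbb Z^n$ lexicographically. Call a pair $(a,b)\in G^2$ *reduced* if $v>0$ and $vab>0$ imply $va>0$. Krammer [Kr] defines the *braid monoid of $\mathbb Z^n$* by
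$$B_n^+=\big\langle\, r(a),\ a\in G\ \big|\ r(1)=1,\ \ r(a)r(b)=r(ab)\text{ for reduced }(a,b)\,\big\rangle .$$
The *braid group of $\mathbb Z^n$* is the group $B_n=B(\mathbb Z^n)$ with the same presentation. It maps onto $G$. We put $B_0=1$, and we write $\mathrm{Br}_m$ for Artin's braid group on $m$ strands.

### Previous results

Krammer proved that $B_n$ is a pseudo-Garside group, so that it has a greedy normal form. This Garside structure is also treated in [DDGKM, §XIV.3].

In [Kr, §5] he reduced the presentation of $B_n^+$ to the case $n=3$. His presentation has infinitely many generators and relations. The relations include all equalities $a_1b_1a_2=b_2a_3b_3$ between reduced products taken from two adjacent copies of $\mathrm{GL}_2(\mathbb Z)$, and these are not determined there. In his introduction he asks whether mapping class groups can be embedded in $B_n$.

The standard construction of finite classifying spaces for Garside groups [CMW] needs finitely many simple elements, whereas $B_n$ has infinitely many for $n\ge2$. The geometric constructions available for Garside structures of infinite type [Ha, HH] give locally infinite graphs. I know of no earlier finite presentation of $B_n$ for any $n\geq2$, and of no earlier answer to Krammer's question.

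### New results

We use the following matrices:

- $x_{ij}=1+E_{ij}$ for $1\le i<j\le n$, with the abbreviation $x_k=x_{k,k+1}$;
- the diagonal matrix $s_k$ that changes the sign of the $k$-th coordinate, for $1\le k\le n$;
- the matrix $t_k$ of the transposition $\tau_k=(k,k+1)$, for $1\le k<n$.

Let $M_n$ be the monoid with generators named $x_{ij}^{\pm1},s_k,t_k$ and the following relations.

- **(R1)** $x_{ij}x_{ij}^{-1}=x_{ij}^{-1}x_{ij}=1$; $\ x_{ij}x_{jk}=x_{ik}x_{jk}x_{ij}$; and $x_{ij}x_{kl}=x_{kl}x_{ij}$ if $j\ne k$ and $i\neq l$.
- **(R2)** $s_ks_l=s_ls_k$; $\ s_kx_{ij}=x_{ij}^{-1}s_k$ if $k\in\{i,j\}$; and $s_kx_{ij}=x_{ij}s_k$ otherwise.
- **(R3)** $t_kx_{ij}=x_{\tau_k(i)\tau_k(j)}\,t_k$ if $(i,j)\ne(k,k+1)$.
- **(R4)** $t_ks_l=s_lt_k$ if $l\notin\{k,k+1\}$; and $t_kt_l=t_lt_k$ if $|k-l|\ge2$.
- **(R5)** $s_k=t_ks_{k+1}t_k$.
- **(R6)** $t_kx_k=x_kt_ks_{k+1}x_kt_k$.

The matrices satisfy these relations.

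**Theorem A.** *For every $n\geq 1$, sending each generator $y$ to $r(y)$ defines an isomorphism $M_n\to B_n^+$. Hence (R1)–(R6) is a finite presentation of the monoid $B_n^+$ and of the group $B_n$.*

No relation involves both $t_k$ and $t_{k+1}$. This is the source of the next two theorems.

**Theorem B.** *Let $n\geq1$ and $d=n(n+1)/2$.*

1. *If $n\ge2$ and $R=\mathbb Z^{2(n-2)}\rtimes B_{n-2}$, then $B_n$ is an amalgamated product*
$$B_n\cong\big(\mathbb Z^{n-1}\rtimes(\mathbb Z\times B_{n-1})\big)\ *_{R\rtimes\mathbb Z^2}\ \big(R\rtimes \mathrm{Br}_3\big).$$
2. *$B_n$ has a finite classifying space of dimension $d$ and is a Bieri–Eckmann duality group of dimension $d$. In particular it is torsion-free, and the dimension $d$ is optimal.*
3. *The kernel of $B_n\to \mathrm{GL}_n(\mathbb Z)$ has cohomological dimension $n$. For $n\ge2$ it maps onto a free group of infinite rank.*

Surfaces are connected, oriented and of finite type. Mapping classes preserve orientation and fix the boundary pointwise. Let $\mathcal M_{g,k}$ be the mapping class group of a surface of genus $g$ with one boundary component and $k$ punctures. These are the groups considered in the introduction of [Kr].

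**Theorem C.**

1. *Every homomorphism to $B_n$ from a group with Serre's property FA is trivial. So is every homomorphism to $B_n$ from the mapping class group of a surface of genus at least $2$, with any number of punctures and boundary components.*
2. *For $m\ge5$, every homomorphism $\mathrm{Br}_m\to B_n$ has cyclic image. The group $\mathrm{Br}_4$ does not embed in any $B_n$.*
3. *$\mathcal M_{g,k}$ embeds in some $B_n$ if and only if either $g=0$ and $k\le3$, or $(g,k)=(1,0)$. In these cases it embeds in $B_2$.*

We make no claim about finite-index subgroups of mapping class groups. The proofs start from the definition of $B_n^+$ and do not use the Garside structure. The main step is Theorem 4.2.

## 2. Geodesics and block triangular subgroups

For a nonzero rational row vector $v$, let $\operatorname{sgn}(v)$ be the sign of its first nonzero coordinate. For $p\in G$ put $\varepsilon_p(v)=\operatorname{sgn}(vp)$. Let $H\le G$ be the group of upper unitriangular matrices. Then $\varepsilon_p=\varepsilon_q$ if and only if $pH=qH$.

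Call a sequence $(p_0,\dots,p_k)$ in $G$ a *geodesic* if, for every $v\neq0$, the sequence $\varepsilon_{p_0}(v),\dots,\varepsilon_{p_k}(v)$ changes sign at most once. Thus $(a,b)$ is reduced exactly when $(1,a,ab)$ is a geodesic. Subsequences and left translates of geodesics are geodesics. Replacing one step of a geodesic by a geodesic with the same endpoints gives a geodesic.

For a subgroup $K\le G$, define $B^+(K)$ like $B_n^+$, using only elements of $K$. Call a map $\rho$ from $K$ to a monoid *admissible* if $\rho(1)=1$ and $\rho(ab)=\rho(a)\rho(b)$ for all reduced pairs in $K$. Admissible maps correspond to homomorphisms from $B^+(K)$. If $\rho$ is admissible and $(p_0,\dots,p_k)$ is a geodesic in one left coset of $K$, then
$$\rho(p_0^{-1}p_k)=\rho(p_0^{-1}p_1)\cdots\rho(p_{k-1}^{-1}p_k).\tag{1}$$

Put $S=\{1,\dots,n-1\}$. A subset $I\subseteq S$ divides $\{1,\dots,n\}$ into consecutive blocks, with $i$ and $i+1$ in the same block exactly when $i\in I$. Let $n_1,\dots,n_m$ be the block sizes. The group of block upper triangular matrices is
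$$P_I=U_I\rtimes\prod_jG_{n_j},$$
where $U_I$ consists of the matrices with identity diagonal blocks. In the semidirect products below, the second factor acts on $U_I$ by conjugation, through its map to $\prod_j G_{n_j}$.

**Lemma 2.1.** $B^+(P_I)\cong U_I\rtimes\prod_jB^+_{n_j}$.

*Proof.* Let $a\in P_I$ have diagonal blocks $a_j$. If the first nonzero block of $v$ is $v_j$, then $\varepsilon_a(v)=\varepsilon_{a_j}(v_j)$. So a pair $(a,b)$ in $P_I$ is reduced if and only if every $(a_j,b_j)$ is reduced. Hence the map
$$u\,a_1\cdots a_m\longmapsto\big(u,r(a_1),\dots,r(a_m)\big)\qquad(u\in U_I,\ a_j\in G_{n_j})$$
is admissible.

The same criterion gives the following facts in $B^+(P_I)$. The map $r$ is a homomorphism on $U_I$ and is admissible on each $G_{n_j}$. The images of different $G_{n_j}$ commute. Finally,
$$r(a_j)r(u)=r(a_jua_j^{-1})r(a_j),\qquad r(ua_1\cdots a_m)=r(u)r(a_1)\cdots r(a_m).$$
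These facts provide the inverse homomorphism. ∎

For $J\subseteq S$, let $M_n[J]$ be the monoid generated by all $x_{ij}^{\pm1}$, all $s_k$, and the $t_k$ with $k\in J$, subject to those relations (R1)–(R6) that involve only these generators.

**Lemma 2.2.** *Let $J\subseteq I\subseteq S$. Let $J_j\subseteq\{1,\dots,n_j-1\}$ be the part of $J$ lying in the $j$-th block of $I$, renumbered. Then*
$$M_n[J]\cong U_I\rtimes\prod_jM_{n_j}[J_j].$$

*Proof.* Call $x_{kl}^{\pm1}$ *outer* if $k$ and $l$ lie in different blocks of $I$. Call all other generators *inner*.

The relations among outer generators are the usual commutator presentation of $U_I$. The relations among inner generators are those of the monoids $M_{n_j}[J_j]$, together with commutation between different blocks. The remaining relations are equivalent to the relations $yu=u'y$, where $y$ is inner, $u$ is outer, and $u'$ is a word in outer generators for the matrix $yuy^{-1}$. Together these form a presentation of the semidirect product. ∎

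## 3. Rank two

For $n=1$ the only pair that is not reduced is $(-1,-1)$. So $B_1^+$ is the free monoid on $r(s_1)$, and Theorem A holds.

**Proposition 3.1.** *Theorem A holds for $n=2$.*

The argument uses the classical description of unimodular subdivisions of plane cones, familiar from toric surfaces [Fu, §§2.5–2.6].

*Proof.* Write $x=x_{12}$ and $t=t_1$, and regard a matrix as a pair of columns $(f,g)$. Right multiplication by $x$, $s_2$, $t$ sends it to $(f,f+g)$, $(f,-g)$, $(g,f)$ respectively.

**Step 1: geodesics.** The coset $(f,g)H$ is determined by the primitive vector $f$ and the sign $\pm$ of $\det(f,g)$. Denote it by $f^\pm$, and picture it as the direction of $f+\delta g$ for an infinitesimal $\delta>0$. Then $\Omega=G_2/H$ is the circle of rational directions, with each direction $f$ replaced by two adjacent points $f^-,f^+$ in counterclockwise order. We call this pair the *gap* at $f$.

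For $v\ne0$, the function $pH\mapsto\varepsilon_p(v)$ changes sign exactly at the two gaps at the primitive vectors annihilated by $v$. It is therefore positive on a counterclockwise *half-circle* $[f^+,(-f)^-]$. Every half-circle arises in this way.

Call an oriented arc starting at $pH$ *short* if it is an initial segment of one of the two arcs from $pH$ to $-pH$. A short arc crosses at most one of any two opposite gaps. So a sequence that moves monotonically along a short arc is a geodesic.

Conversely, if $(p,c,q)$ is a geodesic, then $cH$ lies on a short arc from $pH$ to $qH$. Indeed, if $qH=-pH$, the two short arcs cover $\Omega$. Otherwise there is a unique short arc, and it is the intersection of the half-circles containing both its ends. Each of these half-circles contains $cH$.

**Step 2: galleries.** Let $p,q\in G_2$ and let $\gamma$ be a short arc from $pH$ to $qH$. A *gallery* along $\gamma$ is a sequence $p=p_0,\dots,p_k=q$ that moves monotonically along $\gamma$ and has every $p_{i-1}^{-1}p_i$ in $H\cup\{s_2,t\}$. Its *value* is the product of the corresponding elements of $M_2$.

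An $H$-step does not move in $\Omega$. An $s_2$-step crosses one gap. A $t$-step from $(f,g)$ to $(g,f)$ crosses the open cone spanned by the basis $f,g$ of $\mathbb Z^2$. Thus a gallery determines a *unimodular subdivision* of $\gamma$, that is, a finite decomposition into gaps and open cones spanned by bases. Every unimodular subdivision comes from a gallery.

Given $p$ and $q$, the value depends only on the subdivision. Indeed, the two ends of a $t$-step are determined by its cone. Changing the coset representative at which an $s_2$-step begins replaces $s_2$ by $x^ks_2x^k$, which equals $s_2$ by (R2).

**Step 3: independence of the subdivision.** Any finite set of gaps of $\gamma$ belongs to a unimodular subdivision. To see this, first cut $\gamma$ into gaps, including the given ones, and open rational cones of angle less than $\pi$. Suppose one of these cones has primitive generators $f,g$ with $|\det(f,g)|>1$. Then it contains a primitive vector $\alpha f+\beta g$ with $0<\alpha,\beta<1$. Cutting there gives two cones with smaller determinants, so the process terminates. In particular, unimodular subdivisions exist, and any two have a common unimodular refinement.

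If the cone spanned by a basis $f,g$ is properly and unimodularly subdivided, then the gap at $f+g$ occurs in the subdivision. Otherwise $f+g=\alpha f'+\beta g'$, where $f',g'$ is the basis of one of the smaller cones and $\alpha,\beta$ are positive integers. Since $f'$ and $g'$ are nonzero nonnegative integer combinations of $f$ and $g$, this forces $\{f',g'\}=\{f,g\}$, a contradiction.

By induction, every unimodular refinement is obtained by repeatedly cutting a cone with basis $f,g$ at $f+g$. Such a cut replaces a $t$-step by
$$(f,g),\ (f,f+g),\ (f+g,f),\ (f+g,-f),\ (f+g,g),\ (g,f+g),\ (g,f).$$
The value of this sequence is $xts_2xtx^{-1}$, which equals $t$ by (R6). So the value of a gallery depends only on $p$, $q$ and $\gamma$.

**Step 4: independence of the arc.** There is a choice of short arc only when $q=-ph$ with $h\in H$. Translating, assume $p=1$. The counterclockwise arc has a gallery of value $ts_2ts_2h$, and the clockwise arc has one of value $s_2ts_2th$. By (R5) these equal $s_1s_2h$ and $s_2s_1h$, which agree by (R2).

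**Step 5: conclusion.** Let $\rho(a)\in M_2$ be the value of any gallery from $1$ to $a$. By Step 1, concatenating galleries shows that $\rho$ is admissible. It therefore defines $\psi:B_2^+\to M_2$.

In each defining relation of $M_2$, the partial products of either side form a geodesic. For (R1) and (R2) this is immediate. For (R5) and (R6) it follows from the galleries above. So (1) shows that $y\mapsto r(y)$ defines a homomorphism $\varphi:M_2\to B_2^+$.

Since galleries are geodesics, $\varphi\psi$ is the identity. Also $\rho$ sends the matrices $x^{\pm1},s_2,t$ to the generators with the same names, and $\rho(s_1)=ts_2t=s_1$. Hence $\psi\varphi$ is the identity. ∎

## 4. The gluing theorem

In this section $n\ge3$. For $p\in G$, let $f_p$ be its first column, let $L(p)=\mathbb Qf_p$, and let $\Pi(p)$ be the rational plane spanned by its first two columns. Put
$$K_1=P_{S\setminus\{1\}},\qquad K_2=P_{S\setminus\{2\}}.$$
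Then $p^{-1}q\in K_1$ exactly when $L(p)=L(q)$, and $p^{-1}q\in K_2$ exactly when $\Pi(p)=\Pi(q)$.

Given independent primitive columns $f,g$ and a matrix $p\in G$, there is a matrix $p'\in G$, unique modulo $H$, with
$$\varepsilon_{p'}(v)=\operatorname{sgn}(vf,\,vg,\,vp)\qquad\text{for all }v\ne0.$$
To construct it, list $f$, $g$ and the columns of $p$, and delete each column that depends linearly on earlier ones. By Hermite reduction, the resulting matrix is $p'b$, with $p'\in G$ and $b$ upper triangular with positive diagonal. We write $p'=\langle f,g,p\rangle$ for any such matrix. It has first column $f$, and $\Pi(p')=\mathbb Qf+\mathbb Qg$.

When $L(p)\ne L(q)$, we fix choices
$$p^q=\langle f_p,f_q,p\rangle,\qquad q^p=\langle f_q,f_p,q\rangle.$$

**Lemma 4.1.**

1. *If $(p,c,q)$ is a geodesic and $f_q\ne-f_p$, then $f_c$ is a nonnegative linear combination of $f_p$ and $f_q$.*
2. *If $L(p)\ne L(q)$, then $(p,p^q,q^p,q)$ is a geodesic.*

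*Proof.* (1) If $vf_p>0$ and $vf_q>0$, then $\varepsilon_c(v)=+$, so $vf_c\ge0$. Since $f_q\ne-f_p$, such rational $v$ are dense in the real cone $\{v: vf_p\ge0,\ vf_q\ge0\}$. So $f_c$ lies in the dual cone, which is generated by $f_p$ and $f_q$.

(2) Let $\alpha,\beta\in\{+,-,0\}$ be the signs of $vf_p$ and $vf_q$. The four signs of $v$ along the sequence are as follows.

| Case | Signs |
|---|---|
| $\alpha\ne0,\ \beta\ne0$ | $\alpha,\ \alpha,\ \beta,\ \beta$ |
| $\alpha\ne0,\ \beta=0$ | $\alpha,\ \alpha,\ \alpha,\ \varepsilon_q(v)$ |
| $\alpha=0,\ \beta\ne0$ | $\varepsilon_p(v),\ \beta,\ \beta,\ \beta$ |
| $\alpha=\beta=0$ | $\varepsilon_p(v),\ \varepsilon_p(v),\ \varepsilon_q(v),\ \varepsilon_q(v)$ |

Each row has at most one sign change. ∎

**Theorem 4.2.** *For $n\ge3$, the monoid $B_n^+$ is the pushout of*
$$B^+(K_1)\longleftarrow B^+(K_1\cap K_2)\longrightarrow B^+(K_2).$$

*Proof.* Let $\rho_1:K_1\to M$ and $\rho_2:K_2\to M$ be admissible maps to a monoid that agree on $K_1\cap K_2$. We must show that they have a unique common admissible extension to $G$.

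Write $[p,q]=\rho_j(p^{-1}q)$ whenever $p^{-1}q\in K_j$. By (1), these brackets multiply along any geodesic on which $L$ is constant, and along any geodesic on which $\Pi$ is constant.

Call a geodesic $(p_0,\dots,p_k)$ *fine* if all brackets $[p_{i-1},p_i]$ are defined, and call their product its *value*. Any two elements are joined by a fine geodesic: use one step if they have the same line, and Lemma 4.1(2) otherwise. This proves uniqueness of the extension.

**Claim.** *Every fine geodesic from $p$ to $q$ has value $[p,q]$ if $L(p)=L(q)$, and value $[p,p^q][p^q,q^p][q^p,q]$ otherwise.*

Assume the claim, and let $\rho(a)$ be the value of any fine geodesic from $1$ to $a$. One-step geodesics show that $\rho$ extends $\rho_1$ and $\rho_2$. If $(1,a,ab)$ is a geodesic, then a fine geodesic from $1$ to $a$, followed by the $a$-translate of one from $1$ to $b$, is a fine geodesic. So $\rho$ is admissible.

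It remains to prove the claim. Let $p=p_0,\dots,p_k=q$ be a fine geodesic, and write $f_i=f_{p_i}$. Call a step a *turn* if it changes $L$. If there are no turns, the claim holds, so assume there is one.

The vectors $f_i$ span a plane $\Pi_0$. If $f_k\ne-f_0$, this follows from Lemma 4.1(1). If $f_k=-f_0$, choose $j$ with $f_j\ne\pm f_0$ and apply that lemma to the parts of the geodesic before and after $p_j$.

The two ends of a turn have the same plane, because the geodesic is fine. That plane contains two independent vectors $f_i$, so it equals $\Pi_0$.

Replace each turn $(c,e)$ by $(c,c^e,e^c,e)$, and renumber. All four terms have plane $\Pi_0$, so the result is a fine geodesic with the same value. Let $(p_a,p_{a+1})$ be its first turn and $(p_{b-1},p_b)$ its last.

We have $f_a=\pm f_0$. By Lemma 4.1(1), $f_a$ lies in the cone generated by the independent vectors $f_0$ and $f_{a+1}$. Hence $f_a=f_0$, and similarly $f_b=f_k$. Let $\Pi_0^\perp$ be the space of rows annihilating $\Pi_0$. Because of the replacement just made,
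$$\varepsilon_{p_a}(v)=\operatorname{sgn}(vf_0,vf_{a+1}),\qquad \varepsilon_{p_b}(v)=\operatorname{sgn}(vf_k,vf_{b-1})\qquad\text{for }v\notin\Pi_0^\perp.\tag{2}$$

Between two consecutive turns $L$ is constant, so we may merge the steps there into one step. After this, every remaining term from $p_a$ to $p_b$ is an end of a turn, and so has plane $\Pi_0$. Merging again shows that the value is
$$[p,p_a]\,[p_a,p_b]\,[p_b,q].$$

Now put $p'=\langle f_0,f_{a+1},p\rangle$ and $q'=\langle f_k,f_{b-1},q\rangle$. The function $\varepsilon_{p'}$ agrees with $\varepsilon_p$ on $\Pi_0^\perp$, and by (2) it agrees with $\varepsilon_{p_a}$ elsewhere. So $(p,p',p_a)$ is a geodesic. Likewise $(p_b,q',q)$ is a geodesic. Therefore
$$(p,\ p',\ p_a,\ p_b,\ q',\ q)$$
is a geodesic. Its first three terms share a line, its last three share a line, and its middle four share the plane $\Pi_0$. So the value equals
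$$[p,p'][p',p_a][p_a,p_b][p_b,q'][q',q]=[p,p'][p',q'][q',q].$$

If $L(p)=L(q)$, then $p,p',q',q$ share a line, and this product is $[p,q]$.

If $L(p)\ne L(q)$, Lemma 4.1(1) gives $f_{a+1}=\alpha f_0+\beta f_k$ with $\beta>0$. Hence $vf_{a+1}$ and $vf_k$ have the same sign whenever $vf_0=0$, and we may choose $p'=p^q$. Similarly we may choose $q'=q^p$. This proves the claim. ∎

**Proof of Theorem A.** We use induction on $n$, the cases $n\le2$ being settled in Section 3. Let $n\ge3$. For every proper subset $I\subset S$, Lemmas 2.1 and 2.2 and the induction hypothesis show that $y\mapsto r(y)$ is an isomorphism $M_n[I]\to B^+(P_I)$.

No relation involves both $t_1$ and $t_2$, so $M_n$ is the pushout of
$$M_n[S\setminus\{1\}]\longleftarrow M_n[S\setminus\{1,2\}]\longrightarrow M_n[S\setminus\{2\}].$$
Theorem 4.2 identifies this pushout with $B_n^+$. The statement about $B_n$ follows by passing to universal groups. ∎

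## 5. Splittings and finiteness properties

Let $B_n[J]$, or simply $B[J]$, be the group with the presentation of $M_n[J]$. Thus $B[S]=B_n$. By Lemma 2.2,
$$B[J]\cong U_I\rtimes\prod_jB_{n_j}[J_j]\qquad(J\subseteq I).\tag{3}$$
In particular, $B[\varnothing]=H\rtimes\mathbb Z^n$ is a poly-$\mathbb Z$ group.

### Rank two

In $B_2$ put $w=ts_2$. Given (R2), relations (R5) and (R6) become $w^2=s_1s_2$ and $w=xwxwx$. Now put $a=x^{-1}$ and $b=xwx$, so that $w=aba$. The presentation becomes
$$B_2=\big\langle a,b,s_1,s_2\ \big|\ aba=bab,\ \ (aba)^2=s_1s_2=s_2s_1,\ \ s_ias_i^{-1}=a^{-1}\big\rangle.$$

The group $\mathrm{Br}_3=\langle a,b\mid aba=bab\rangle$ is the fundamental group of the trefoil exterior. Its peripheral subgroup is $E=\langle a,(aba)^2\rangle\cong\mathbb Z^2$. The subgroup $\langle a,s_1s_2\rangle$ of $B_2[\varnothing]$ is also free abelian of rank two. Hence
$$B_2=B_2[\varnothing]*_E\mathrm{Br}_3.\tag{4}$$

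### Higher rank

For $i\in S$ put
$$X_i=S\setminus\{i\},\qquad Y_i=S\setminus\{i-1,i+1\},\qquad W_i=X_i\cap Y_i.$$

**Proposition 5.1.** *For all $J\subseteq I\subseteq S$, the natural map $B[J]\to B[I]$ is injective. For $i\in I$ there is an amalgamated product decomposition*
$$B[I]=B[I\cap X_i]*_{B[I\cap W_i]}B[I\cap Y_i].\tag{5}$$

*Proof.* No relation involves both $t_i$ and $t_{i\pm1}$, so (5) holds as a pushout. It remains to prove injectivity, which we do by induction on $n$. The case $n=1$ is trivial, and the case $n=2$ follows from (4).

Let $n\ge3$. If $I\ne S$, injectivity follows from (3) and the induction hypothesis. If $I=S$ and $J\neq S$, choose $i\notin J$. Both $X_i$ and $Y_i$ are proper subsets of $S$. So the two maps out of $B[W_i]$ are injective, and the pushout (5) is an amalgamated product. Therefore $B[X_i]$ embeds in $B_n$, and so does its subgroup $B[J]$. ∎

For example, the normal form theorem for (5) shows that $t_1t_2t_1\ne t_2t_1t_2$ in $B_n$.

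### Proof of Theorem B

**(1)** For $n=2$ this is (4). Let $n\ge3$. By (3),
$$B[X_1]=\mathbb Z^{n-1}\rtimes(\mathbb Z\times B_{n-1}),\qquad B[Y_1]=R\rtimes B_2,\qquad B[W_1]=R\rtimes B_2[\varnothing].$$
Put $A=R\rtimes\mathrm{Br}_3$ and $C=R\rtimes E$. Pulling back (4) gives $B[Y_1]=B[W_1]*_CA$. Substituting in (5), we obtain
$$B_n=B[X_1]*_CA.\tag{6}$$
This formula also holds for $n=2$, with $R=1$.

**(2)** We use three standard facts.

- An extension of groups with finite classifying spaces of dimensions $d_1,d_2$ has a finite classifying space of dimension $d_1+d_2$ [Ge, Ch. 7].
- An extension of duality groups of dimensions $d_1,d_2$ is a duality group of dimension $d_1+d_2$ [BE].
- A group $\Gamma$ with a finite classifying space is a duality group of dimension $d$ if and only if $H^*(\Gamma;\mathbb Z\Gamma)$ is torsion-free and concentrated in degree $d$ [Br, §VIII.10].

We argue by induction, starting from $B_0=1$ and $B_1=\mathbb Z$. Let $n\ge2$. The groups $B[X_1]$ and $R$ are duality groups of dimensions
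$$n+\tfrac{(n-1)n}2=d\qquad\text{and}\qquad 2(n-2)+\tfrac{(n-2)(n-1)}2=d-3,$$
and have finite classifying spaces of those dimensions. Since $\mathrm{Br}_3$ and $E$ have finite two-dimensional classifying spaces, $A$ and $C$ have finite classifying spaces of dimension $d-1$. The double mapping cylinder associated with (6) is therefore a finite classifying space for $B_n$ of dimension $d$.

To prove duality, let $V$ be the trefoil exterior and put $D=H^{d-3}(R;\mathbb ZR)$. The pair of classifying spaces of $(A,C)$ fibres over $(V,\partial V)$, with fibre a classifying space of $R$. This gives a spectral sequence
$$H^i\big(V,\partial V;H^j(R;\mathbb ZA)\big)\Longrightarrow H^{i+j}(A,C;\mathbb ZA).$$

Decompose $\mathbb ZA$ according to the cosets of $R$. The cohomology of $R$ commutes with direct sums. So $H^j(R;\mathbb ZA)$ vanishes for $j\ne d-3$, and for $j=d-3$ it is the induced module $\mathbb Z\mathrm{Br}_3\otimes D$. Since $V$ is a compact orientable aspherical $3$-manifold, Lefschetz duality gives
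$$H^i(V,\partial V;\mathbb Z\mathrm{Br}_3\otimes D)\cong H_{3-i}(\mathrm{Br}_3;\mathbb Z\mathrm{Br}_3\otimes D).$$
The right side is $D$ for $i=3$ and zero otherwise. Thus $H^*(A,C;\mathbb ZA)$ is torsion-free and concentrated in degree $d$.

The module $\mathbb ZB_n$ is free over $\mathbb ZA$ and over $\mathbb ZB[X_1]$, and all the groups involved have finite classifying spaces. Using excision, we conclude that both
$$H^*(B_n,B[X_1];\mathbb ZB_n)\cong H^*(A,C;\mathbb ZB_n)\qquad\text{and}\qquad H^*(B[X_1];\mathbb ZB_n)$$
are torsion-free and concentrated in degree $d$. By the long exact sequence of the pair, so is $H^*(B_n;\mathbb ZB_n)$. Hence $B_n$ is a duality group of dimension $d$.

**(3)** Let $Q_n$ be the kernel. It contains $\langle s_1^2,\dots,s_n^2\rangle\cong\mathbb Z^n$, so $\operatorname{cd}Q_n\ge n$. We have $Q_0=1$ and $Q_1=\mathbb Z$.

For $n\ge2$, let $Q_n$ act on the Bass–Serre tree of (6). The subgroup $\mathrm{Br}_3$ maps onto $\mathrm{SL}_2(\mathbb Z)$ with kernel $\langle w^4\rangle\subset E$. So the vertex stabilizers are isomorphic to $\mathbb Z\times Q_{n-1}$ or $\mathbb Z\times Q_{n-2}$, and the edge stabilizers to $\mathbb Z\times Q_{n-2}$. By induction, the vertex stabilizers have cohomological dimension at most $n$, and the edge stabilizers at most $n-1$. Hence $\operatorname{cd}Q_n\le n$.

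The images of $B[X_1]$, $A$ and $C$ in $G$ are the stabilizers of a rational line, of an oriented rational plane containing it, and of this pair. So the quotient of the tree by $Q_n$ is the incidence graph of lines and oriented planes in $\mathbb Q^n$. This graph contains the complete bipartite graph $K_{2,\infty}$. Its fundamental group, which is a quotient of $Q_n$, is therefore free of infinite rank. ∎

## 6. Homomorphisms to $B_n$

All actions on trees are simplicial and without inversions. For $n\ge3$, let $T_i$ be the Bass–Serre tree of
$$B_n=B[X_i]*_{B[W_i]}B[Y_i].$$

**Lemma 6.1.** *Let $n\geq 3$. A subgroup $N\le B_n$ that fixes an edge in every $T_i$ is conjugate into $B[\varnothing]$.*

*Proof.* Put $I_i=\{i,\dots,n-1\}$, so that $I_1=S$ and $I_n=\varnothing$. The hypothesis is invariant under conjugation. So it suffices to show that if $N\le B[I_i]$ and $i<n$, then $N$ is conjugate into $B[I_{i+1}]$. Write $I,X,Y,W$ for $I_i,X_i,Y_i,W_i$. We make two observations, both from (3).

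First, $B[I\cap X]\cap B[W]=B[I\cap W]$. Indeed, consider the projection $B[X]\to B_i\times B_{n-i}$, and let $W',W''$ be the parts of $W$ in the two blocks. The groups $B[I\cap X]$, $B[W]$ and $B[I\cap W]$ are the full preimages of
$$B_i[\varnothing]\times B_{n-i},\qquad B_i[W']\times B_{n-i}[W''],\qquad B_i[\varnothing]\times B_{n-i}[W''].$$
The third is the intersection of the first two.

Second, the map $B[I\cap Y]/B[I\cap W]\to B[Y]/B[W]$ is bijective. Indeed, $\{i,i+1\}$ is a block of both $Y$ and $I\cap Y$. Projection to this block identifies both coset spaces with $B_2/B_2[\varnothing]$.

Let $T'$ be the Bass–Serre tree of the splitting (5) of $B[I]$. By the two observations, the natural map $T'\to T_i$ is locally injective, and it is locally bijective at vertices of type $Y$. So $T'$ is a subtree of $T_i$, and an edge outside $T'$ can meet $T'$ only at a vertex of type $X$.

The group $N$ preserves $T'$ and fixes an edge $e$ of $T_i$. If $e$ lies in $T'$, then $N$ fixes its endpoint of type $X$. Otherwise $N$ fixes the vertex of $T'$ nearest to $e$, and that vertex has type $X$. In both cases $N$ is conjugate into $B[I\cap X]=B[I_{i+1}]$. ∎

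Let $N$ be a normal subgroup of a group $\Gamma$. Say that $(\Gamma,N)$ has *relative property FA* if $N$ fixes a vertex whenever $\Gamma$ acts on a tree. In such an action the fixed set of $N$ is a $\Gamma$-invariant subtree. Consequently,
$$\text{either $N$ fixes an edge, or $\Gamma$ fixes a vertex.}\tag{7}$$

**Theorem 6.2.** *If $(\Gamma,N)$ has relative property FA, then every homomorphism $\phi:\Gamma\to B_n$ maps $N$ into a conjugate of the poly-$\mathbb Z$ group $B[\varnothing]$.*

*Proof.* We use induction on $n$. For $n=1$ we have $B_1=B[\varnothing]$.

For $n=2$, apply (7) to the tree of (4). Either the conclusion holds at once, or after conjugation $\phi(\Gamma)\le\mathrm{Br}_3$. In the latter case, the splitting $\mathrm{Br}_3=\langle aba\rangle*_{\mathbb Z}\langle ba\rangle$ shows that $\phi(N)$ is conjugate into $\langle aba\rangle$ or $\langle ba\rangle$. The exponent sum $\mathrm{Br}_3\to\mathbb Z$ gives an action on a line by translations, so it vanishes on $\phi(N)$. It is injective on both cyclic groups. Hence $\phi(N)=1$.

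Let $n\ge3$. If $\phi(N)$ fixes an edge in every $T_i$, apply Lemma 6.1. Otherwise (7) shows that $\phi(\Gamma)$ fixes a vertex of some $T_i$. After conjugation we then have
$$\phi(\Gamma)\le B[I]=U_I\rtimes\prod_jB_{n_j}$$
for a proper subset $I\subset S$. Apply the induction hypothesis to each projection $\Gamma\to B_{n_j}$. After a further conjugation by an element of $\prod_jB_{n_j}$, we obtain
$$\phi(N)\le U_I\rtimes\prod_jB_{n_j}[\varnothing]=B[\varnothing].\qquad∎$$

We recall three standard facts about actions on trees [Se, §I.6; CM, §1]. Write $\ell$ for translation length.

- **(T1)** Two elliptic elements have a common fixed vertex if they commute or if their product is elliptic. Finitely many pairwise intersecting subtrees have a common vertex.
- **(T2)** An element commuting with a hyperbolic element preserves its axis and acts on it by a translation.
- **(T3)** If $g$ and $h$ are hyperbolic, then $\max\{\ell(gh),\ell(g^{-1}h)\}\ge\ell(g)+\ell(h)$.

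Let $\sigma_i$ be the standard generators of $\mathrm{Br}_m$. We use two classical facts [GL]. The elements $u=\sigma_3\sigma_1^{-1}$ and $v=\sigma_2u\sigma_2^{-1}$ freely generate a normal subgroup $F$ of $\mathrm{Br}_4$. For $m\ge5$, the commutator subgroup $\mathrm{Br}_m'$ is perfect.

The next lemma uses familiar arguments in the spirit of [Bo, CV], and we do not claim it as new.

**Lemma 6.3.** *The pairs $(\mathrm{Br}_4,F)$ and $(\mathrm{Br}_m,\mathrm{Br}_m')$, for $m\ge5$, have relative property FA.*

*Proof.* The element $\sigma_1$ commutes with $u$, and the braid relations give
$$\sigma_1v\sigma_1^{-1}=\sigma_1(\sigma_2\sigma_3\sigma_2^{-1})\sigma_1^{-1}\sigma_2^{-1}=\sigma_1\sigma_3^{-1}\sigma_2\sigma_3\sigma_1^{-1}\sigma_2^{-1}=u^{-1}v.$$
Hence $\sigma_1^{-1}v\sigma_1=uv$. So $u,v,uv,u^{-1}v$ are conjugate in $\mathrm{Br}_4$ and have the same translation length in any action. By (T3) this length is zero. By (T1), $F$ fixes a vertex.

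Now let $m\ge5$. The $\sigma_i$ are conjugate, so they are all hyperbolic or all elliptic.

Suppose they are hyperbolic. The graph that joins commuting generators is connected, so by (T2) they all have the same axis. The group $\mathrm{Br}_m$ acts on this axis by translations, and $\mathrm{Br}_m'$ fixes it pointwise.

Suppose they are elliptic. If $\sigma_i\sigma_{i+1}$ were hyperbolic, then so would be $(\sigma_i\sigma_{i+1})^3$, which commutes with $\sigma_i$ and $\sigma_{i+1}$. By (T2) both generators would fix its axis pointwise, a contradiction. So by (T1) any two generators have a common fixed vertex, and $\mathrm{Br}_m$ fixes a vertex. ∎

### Proof of Theorem C

We prove part (2) first.

**(2)** By Lemma 6.3 and Theorem 6.2, every homomorphism $\mathrm{Br}_4\to B_n$ maps $F$ to a solvable group. It is therefore not injective on $F$. For $m\ge5$, the image of $\mathrm{Br}_m'$ is both perfect and solvable, hence trivial. So the image of $\mathrm{Br}_m$ is cyclic, and all the $\sigma_i$ have the same image.

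**(1)** If $\Gamma$ has property FA, Theorem 6.2 shows that its image lies in a poly-$\mathbb Z$ group. A nontrivial subgroup of such a group maps onto $\mathbb Z$, which property FA forbids. So the image is trivial.

Now let $\Sigma$ have genus at least $2$, and let $\phi:\mathrm{Mod}(\Sigma)\to B_n$ be a homomorphism. We use the following facts [FM, Chs. 4–5]. The pure mapping class group is generated by Dehn twists about nonseparating curves and has finite abelianization. Any two nonseparating curves are joined by a sequence of such curves in which consecutive ones meet exactly once.

Two curves that meet exactly once extend to a chain of four curves. The twists about this chain define a homomorphism $\mathrm{Br}_5\to\mathrm{Mod}(\Sigma)$. By part (2), the twists about the two given curves have the same image under $\phi$. Hence all nonseparating twists have the same image.

The pure mapping class group thus has cyclic image, and this image is finite because the abelianization is finite. So $\phi$ has finite image. Since $B_n$ is torsion-free, $\phi$ is trivial.

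**(3)** We have $\mathcal M_{0,k}=\mathrm{Br}_k$ and $\mathcal M_{1,0}\cong\mathrm{Br}_3$. By (4), the listed groups embed in $B_2$. Part (1) excludes $g\ge2$. Part (2) excludes $g=0$ with $k\ge4$.

It remains to treat $g=1$ and $k\ge1$. Remove an open disc containing all the punctures, leaving a torus $\Sigma_0$ with two boundary components. By the Birman–Hilden theorem, $\mathrm{Br}_4$ embeds in $\mathrm{Mod}(\Sigma_0)$ [FM, §9.4]. The kernel of $\mathrm{Mod}(\Sigma_0)\to\mathcal M_{1,k}$ is trivial for $k\geq2$, and is generated by a boundary twist for $k=1$ [FM, §3.6]. In both cases it is central.

Since $F$ has trivial centre, the map $\mathrm{Br}_4\to\mathcal M_{1,k}$ is injective on $F$. An embedding of $\mathcal M_{1,k}$ in $B_n$ would then give a homomorphism $\mathrm{Br}_4\to B_n$ that is injective on $F$. This contradicts the proof of part (2). ∎
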